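\documentclass[prl,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{{\rm E}}
\begin{document}

\title{A Fractional Schr\"odinger Equation for Functionals in Quenched Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\pacs{02.50.Ey,05.40.Fb,05.60.-k}

\begin{abstract}
We obtain forward and backward equations for the disorder-averaged
distribution of functionals of a one dimensional continuous time random walk
among frozen traps and frozen barriers, with tail exponents $\mu$ and $\rho$.
They are linear fractional Schr\"odinger equations in which position plays
the role of time. For $\mu=\rho=1$ they reduce to the equations of Turgeman,
Carmi and Barkai. We find the exact limit law of the occupation time in half
space for all values of the exponents. It is not a Lamperti law unless
$\mu=\rho=1$: the random barrier model gives a beta law, and the quenched trap
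model a beta mixture of Lamperti laws. With both kinds of disorder, the
singularities of the law undergo a transition at $\mu+\rho=1$.
\end{abstract}
\maketitle

Occupation times and time averages along a trajectory $x(t)$ are examples of
functionals $A=\int_0^t U[x(t')]\,\dd t'$. For Brownian motion their
distribution follows from a Schr\"odinger equation in imaginary time
\cite{Kac,Majumdar}. Turgeman, Carmi and Barkai \cite{TCB} found the
counterpart for the sub-diffusive continuous time random walk (CTRW). After
the Laplace transforms $A\to p$ and $t\to s$, and with unit diffusion constant,
their forward equation for the joint density of $x$ and $A$ is
\begin{equation}
\lambda(x)G-\delta(x-x_0)=\partial_x^2\left[\lambda(x)^{1-\alpha}G\right],
\qquad \lambda(x)=s+pU(x).
\label{TCB}
\end{equation}
Here $\alpha$ is the waiting time exponent, and $\lambda^{1-\alpha}$ represents
a fractional substantial derivative \cite{Friedrich}. The theory now covers
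force fields \cite{Carmi} and general waiting times \cite{Cairoli,Wu}, and its
consequences for occupation times have been worked out in detail
\cite{Carmi,Mendez}. In all of these works the disorder is annealed: a particle
returning to a site does not meet the same obstacle again. In a frozen medium
it does. In one dimension these repeated encounters change even the spreading
exponent \cite{Alexander,Bouchaud}, and Eq.~(\ref{TCB}) fails.

Much less is known about functionals in quenched disorder. Local and
occupation times have been computed for the Sinai model and related random
potentials \cite{Sinai,Kasahara}. For the quenched trap model, occupation
fractions are known in a finite sample that has reached equilibrium
\cite{Burov}. Scaling limits of the path have been constructed for barriers
\cite{Kawazu}, for traps \cite{FIN,BenArous} and for both together
\cite{Croydon}. Explicit calculations on the infinite chain have concentrated
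on the position and the spectrum, with one kind of disorder
\cite{Alexander,Bernasconi,Stephen,vanPolen}. For two heavy tails, a recent
study of the equivalent harmonic chain obtains the low frequency spectral
exponents from an approximate formula \cite{Bernard}.

In this Letter we derive exact equations for a general functional of a walk
with power law waiting times, quenched traps, quenched barriers and an
external field. The disorder average costs one extra variable, and
Eq.~(\ref{TCB}) is the special case in which the solution is exponential in
that variable. We then solve the half space occupation problem, and treat time
averages in a binding field. To our knowledge the occupation law is new even
for traps alone or barriers alone.

{\em Quenched CTRW model.} The sites of the lattice are $x=ia$. Site $i$
carries a trap depth $\tilde\tau_i>0$, and bond $(i,i+1)$ carries a resistance
$\tilde r_i>0$. These are two independent sequences of independent identically
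distributed variables, drawn once. We also fix a waiting time probability
density function (PDF) $\psi$, with Laplace transform $\hat\psi$. Writing an
overline for the disorder average, we assume that as $u\to0$
\begin{equation}
1-\hat\psi(u)\sim u^\alpha,\qquad
1-\overline{e^{-u\tilde\tau}}\sim u^\mu,\qquad
1-\overline{e^{-u\tilde r}}\sim u^\rho,\qquad 0<\alpha,\mu,\rho\le1 .
\label{tails}
\end{equation}
An exponent equal to $1$ means a finite mean, and a smaller one means a power
law tail. Prefactors are absorbed in the units. The external potential $V(x)$,
in units of $k_bT$, is continuous and bounded below. Set
\begin{equation}
\tau_i=a^{1/\mu}e^{-V(ia)}\tilde\tau_i,\qquad
r_i=a^{1/\rho}e^{V(ia+a/2)}\tilde r_i,\qquad
c_i=r_{i-1}^{-1}+r_i^{-1}.
\label{scaled}
\end{equation}
On each visit to $i$, the particle waits $(\tau_i/c_i)^{1/\alpha}$ times a
fresh variable drawn from $\psi$. It then crosses one of the two adjacent
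bonds, with probability inversely proportional to its resistance. The
resistances have infinite sum in both directions, so the walk is recurrent and
is defined for all times.

The choice $\tilde\tau=\tilde r=1$, $V=0$ is the CTRW of \cite{TCB}. With
exponential $\psi$, the choice $\tilde r=1$ is the quenched trap model, and
$\tilde\tau=1$ is the random barrier model. We start on a site $o$ and take
the continuum limit $a\to0$, $oa\to x_0$. It is convenient to define
\begin{equation}
h=\mu+\rho,\qquad \gamma=\alpha\mu,\qquad \beta=\gamma/h .
\end{equation}
For $V=0$, a change of $a$ only changes the units of length and time. The
continuum limit is then the long time limit on a fixed lattice, with
$x\sim t^{\beta\rho}$. Throughout, $U\ge0$ is locally bounded with isolated
discontinuities, $s>0$ and $p\ge0$.

{\em Functionals on the lattice.} In a given sample, let $G_j(p,s)$ be the
double Laplace transform of the joint law of $A$ and of the event $x(t)=ja$.
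Suppose that the particle is killed at rate $\lambda_i=\lambda(ia)$ while it
is on $i$. It survives to time $t$ with probability $e^{-st-pA}$, so
$\lambda_jG_j$ is the probability that it dies on $j$. A single visit to $i$
is fatal with probability $v_i/(c_i+v_i)$, where
\begin{equation}
v_i=c_i\left[1/\hat\psi(u_i)-1\right],\qquad
u_i=\lambda_i(\tau_i/c_i)^{1/\alpha}.
\label{leak}
\end{equation}
The site of death therefore has the same law as for a Markov chain with jump
rates $1/r_i$ and killing rates $v_i$. We first take the Mittag-Leffler form
$\hat\psi(u)=1/(1+u^\alpha)$, for which $v_i=\tau_i\lambda_i^\alpha$ is
independent of the resistances. This restriction is removed below.

Let $d_j^\pm$ be the probability that a particle starting on $j\pm1$ dies
before it visits $j$, and put
$m_j^+=d_j^+/r_j$ and $m_j^-=v_j+d_j^-/r_{j-1}$.
These are the conductances to ground of the two halves of an electric ladder
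\cite{Alexander}. Decompose a path from $j$ into excursions. It ends to the
right of $j$ with probability $m_j^+/(m_j^++m_j^-)$, and it reaches $j+1$
with probability $1/(1+r_jm_j^-)$. The latter formula and its mirror image
give
\begin{equation}
m_{j+1}^-=v_{j+1}+\frac{m_j^-}{1+r_jm_j^-},\qquad
m_j^+=\frac{v_{j+1}+m_{j+1}^+}{1+r_j(v_{j+1}+m_{j+1}^+)} .
\label{ladder}
\end{equation}
For $j\ge o$, the probabilities of reaching $j$, and of dying beyond $j$, are
\begin{equation}
D_j=\prod_{i=o}^{j-1}\frac1{1+r_im_i^-}\le\frac1{1+R_{oj}m_o^-},\qquad
J_j=\sum_{k>j}\lambda_kG_k=\frac{D_jm_j^+}{m_j^++m_j^-}.
\label{DJ}
\end{equation}
Here $R_{jk}$ is the total resistance between sites $j$ and $k$. The inequality
follows on setting $v_i=0$ for $i>o$, which lowers each $m_i^-$ and makes the
product telescope.

The pair $(D_j,m_j^-)$ is independent of $m_j^+$. We separate them by writing
$1/m=\int_0^\infty e^{-\ell m}\dd\ell$, a familiar device for disordered
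chains \cite{Alexander,Sinai}. Define
$\Phi_j^\pm(\ell)=\overline{\exp(-\ell m_j^\pm)}$ and
$\chi_j(\ell)=\overline{D_j\exp(-\ell m_j^-)}$. Then
\begin{equation}
\overline{J_j}=-\int_0^\infty\chi_j(\ell)\,\partial_\ell\Phi_j^+(\ell)\,\dd\ell .
\label{Jlattice}
\end{equation}
The nonlinear maps (\ref{ladder}) act linearly on these functions. Indeed,
differentiation in $r$ confirms that
\begin{equation}
e^{rL_\delta}e^{-m\ell}=\frac1{(1+rm)^\delta}\exp\left(-\frac{m\ell}{1+rm}\right),
\qquad L_\delta=\ell\,\partial_\ell^2+\delta\,\partial_\ell,\qquad \delta=0,1 .
\label{bessel}
\end{equation}
With $\omega_j(\ell)=\overline{e^{-\ell v_j}}$ we get the closed recursions
\begin{equation}
\Phi_j^+=\overline{e^{r_jL_0}}\left[\omega_{j+1}\Phi_{j+1}^+\right],\qquad
\Phi_{j+1}^-=\omega_{j+1}\overline{e^{r_jL_0}}\,\Phi_j^-,\qquad
\chi_{j+1}=\omega_{j+1}\overline{e^{r_jL_1}}\,\chi_j,\qquad \chi_o=\Phi_o^- .
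\label{recursion}
\end{equation}

The operator $L_\delta$ generates a diffusion $Y_\delta(r)\ge0$, which is one
half of a squared Bessel process of dimension $2\delta$. These are the local
time processes of the Ray-Knight theorems. We use three standard facts
\cite{RevuzYor}:
(i) $Y_0$ has continuous paths and is absorbed at $0$ in a finite time;
(ii) if $Y_\delta(r)$ starts on $\ell$, then $kY_\delta(r/k)$ is the same
process started on $k\ell$;
(iii) the transition density of $Y_1$ is symmetric.
Let $\E_\ell$ average over the resistances and over an independent $Y_\delta$
started on $\ell$. Iteration of Eq.~(\ref{recursion}) gives
\begin{equation}
\Phi_j^+=\E_\ell\prod_{k>j}\omega_k\big(Y_0(R_{jk})\big),\qquad
\Phi_j^-=\E_\ell\prod_{k\le j}\omega_k\big(Y_0(R_{jk})\big),
\label{products}
\end{equation}
\begin{equation}
\chi_j=\E_\ell\Big[\Phi_o^-\big(Y_1(R_{jo})\big)
\prod_{o<k\le j}\omega_k\big(Y_1(R_{jk})\big)\Big].
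\label{productchi}
\end{equation}
No boundary term survives in Eq.~(\ref{products}), because of (i) and
$\Phi_k^\pm(0)=1$.

{\em Derivation of the forward equation.} Let $a\to0$ along any sequence with
$ja\to x$. Equations (\ref{tails}) and (\ref{scaled}) imply, uniformly for
bounded $ka$ and $\ell$,
\begin{equation}
-\ln\omega_k(\ell)=aQ(ka)\ell^\mu+o(a),\qquad
Q(x)=\lambda(x)^\gamma e^{-\mu V(x)} .
\label{omega}
\end{equation}
They also imply that the resistances of finitely many intervals converge
jointly in law. The limits $R(x,y)$ are additive, independent on disjoint
intervals, and satisfy
$\overline{e^{-uR(x,y)}}=\exp(-u^\rho|\int_x^ye^{\rho V}|)$.
In particular $R(x,y)\to\infty$ as $y\to\pm\infty$.

By Skorokhod's representation theorem we may assume that $R_{jo}\to R(x,x_0)$
and $R_{j,\lfloor y/a\rfloor}\to R(x,y)$ almost surely, for all rational $y$.
Monotonicity extends this to all but countably many $y$. Now fix a path of
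$Y_0$. By (i) it is bounded, and for small $a$ all factors in
Eq.~(\ref{products}) equal $1$ outside a bounded range of $ka$. By
Eq.~(\ref{omega}), the logarithm of each product is then a convergent Riemann
sum. The products lie in $[0,1]$, so their averages converge too. In terms of
\begin{equation}
T_\delta(x,x')f(\ell)=\E_\ell\left\{
\exp\left[-\left|\int_x^{x'}Q(y)\,Y_\delta\big(R(x,y)\big)^\mu\,\dd y\right|\right]
f\Big(Y_\delta\big(R(x,x')\big)\Big)\right\},
\label{T}
\end{equation}
we have shown that $\Phi_j^\pm\to\Phi^\pm(x,\ell)=T_0(x,\pm\infty)1$.

By (ii) we may write $Y_0(r)=\ell Y(r/\ell)$ with $Y(0)=1$. The integral in
Eq.~(\ref{T}) then tends almost surely to $0$ as $\ell\to0$, and to $\infty$
as $\ell\to\infty$. Hence $\Phi^\pm$ decreases from $1$ to $0$, and the
$m_j^\pm$ converge in law to finite, strictly positive variables. The
convergence of $\Phi_j^\pm$ is thus uniform in $\ell$. The Riemann sum argument
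now applies to Eq.~(\ref{productchi}), and gives
$\chi_j\to\chi(x,\ell)=T_1(x,x_0)\Phi^-(x_0,\cdot)$.
The $\chi_j$ are bounded and convex, so they converge uniformly on compact
subsets of $(0,\infty)$. The probability measures
$-\partial_\ell\Phi_j^+\dd\ell$ converge weakly on $(0,\infty)$. Therefore
\begin{equation}
\overline{J_j}\to J^+(x)=-\int_0^\infty\chi(x,\ell)\,\partial_\ell\Phi^+(x,\ell)\,\dd\ell ,
\qquad x\ge x_0 .
\label{J}
\end{equation}
Reflection gives the limiting probability $J^-(x)$ of dying to the left of
$x\le x_0$.

Three observations show that these limits define a probability law without
atoms. First, $J^\pm$ are continuous, since the limit holds along every
sequence $ja\to x$. Second, $\chi=\Phi^-$ at $x_0$, so
$J^+(x_0)+J^-(x_0)=-\int\partial_\ell(\Phi^+\Phi^-)\dd\ell=1$. Third, the bound
in Eq.~(\ref{DJ}), the positivity of the limit of $m_o^-$, and the divergence
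of $R$ give
\begin{equation}
\lim_{X\to\infty}\limsup_{a\to0}\,
\overline{{\rm Prob}\big(\mbox{the particle leaves $[-X,X]$ alive}\big)}=0 .
\label{tight}
\end{equation}

Next we allow any $\psi$ that obeys Eq.~(\ref{tails}). In the window $[-X,X]$
the sums $\sum\tau_i$ and $\sum r_i$ converge in law. Each of the independent
events $\tau_i>\epsilon$ and $r_i>\epsilon$ has probability $O(a)$, so the
probability that both occur for some $i$ in the window is $O(a)$. It follows
that $\max_i\tau_i/c_i\le\max_i\tau_ir_i\to0$ in probability. By
Eq.~(\ref{leak}), with probability tending to one,
$|v_i/(\tau_i\lambda_i^\alpha)-1|\le\epsilon$ throughout the window. Run the
chains with killing rates $v_i$ and $\tau_i\lambda_i^\alpha$ on a common path,
and kill them together at the smaller of the two rates. A first death inside
the window is then simultaneous with probability at least $1-\epsilon$. By
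Eq.~(\ref{tight}), the two sites of death have the same limit law.

Finally, $1/\lambda$ is bounded and has isolated discontinuities, so we may
divide by $\lambda$ in the limit. We have proved that
$\sum_j\overline{G_j}\,\delta(x-ja)$ converges weakly, and that for $x>x_0$
its limit is
\begin{equation}
G(x,p,s)=\frac1{s+pU(x)}\,\frac{\partial}{\partial x}
\int_0^\infty\chi(x,\ell)\,\partial_\ell\Phi^+(x,\ell)\,\dd\ell ,
\label{G}
\end{equation}
with the derivative in $x$ taken as a measure. For $x<x_0$ one reflects the
line.

To identify the equations behind Eq.~(\ref{T}), recall that subordination to
a one sided $\rho$-stable process turns a generator $L$ into $-(-L)^\rho$
\cite{Phillips}, where for $\rho<1$
\begin{equation}
(-L)^\rho=\frac{\rho}{\Gamma(1-\rho)}\int_0^\infty\left(1-e^{rL}\right)\frac{\dd r}{r^{1+\rho}} .
\label{frac}
\end{equation}
Thus Eq.~(\ref{T}) is the ordinary Feynman-Kac propagator of the Hamiltonian
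\begin{equation}
H_\delta(x)=e^{\rho V(x)}\left(-\ell\,\partial_\ell^2-\delta\,\partial_\ell\right)^\rho
+e^{-\mu V(x)}\,[s+pU(x)]^{\alpha\mu}\,\ell^\mu ,
\label{H}
\end{equation}
and we arrive at the fractional Schr\"odinger equations
\begin{equation}
\frac{\partial\Phi^\pm}{\partial x}=\pm H_0(x)\Phi^\pm,\quad \Phi^\pm(x,0)=1;
\qquad\quad
\frac{\partial\chi}{\partial x}=-H_1(x)\chi,\quad \chi(x_0,\ell)=\Phi^-(x_0,\ell).
\label{forward}
\end{equation}
Here and below, equations in $x$ are understood in integrated form, through
the propagators $T_\delta$. Bounded solutions are unique: any such $\Phi^\pm$
equals $T_0(x,x')\Phi^\pm(x',\cdot)$, which by (i) tends to
$T_0(x,\pm\infty)1$ as $x'\to\pm\infty$.

Equations (\ref{G}), (\ref{H}) and (\ref{forward}) are our general result.
The barriers determine the kinetic term, the traps determine the potential
$\ell^\mu$, and the waiting times enter only through $\lambda^\alpha$. With
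$\ell=|{\bf y}|^2/4$, $L_1$ is the radial Laplacian in the plane, so $H_1$ is a
fractional anharmonic oscillator. Replica and transfer matrix calculations for
$p=0$ and one kind of disorder \cite{Stephen,vanPolen} are the closest
precedents for this structure.

For $\mu=\rho=1$ the solutions are $\Phi^\pm=e^{-\ell m^\pm}$ and
$\chi=De^{-\ell m^-}$, where $\pm\partial_xm^\pm=e^V(m^\pm)^2-Q$ and
$\partial_xD=-e^Vm^-D$. The function $g=D/(m^++m^-)$ then satisfies
$J^+=m^+g=-e^{-V}\partial_xg$ and $\lambda G=-\partial_xJ^+=Qg$. Eliminating
$g$, and using $J^++J^-=1$ at $x_0$, gives
$\lambda G-\delta(x-x_0)=\partial_xe^{-V}\partial_x(e^V\lambda^{1-\alpha}G)$.
This is Eq.~(\ref{TCB}), together with its extension to force fields
\cite{TCB,Carmi}.

{\em Backward equation.} The law of $A$ alone is encoded in
$G_{x_0}(p,s)=\int G\,\dd x$. For bounded $U$, the average of $e^{-pA}$ is
Lipschitz in $t$, uniformly in $a$. Convergence of its Laplace transform
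therefore implies that $A$ converges in law at every fixed $t$.

Suppose that $1/\lambda$ has bounded variation and is continuous at $x_0$.
Integration by parts gives
$G_{x_0}=\lambda(x_0)^{-1}+\sum_\pm\int_{x_0}^{\pm\infty}J^\pm\,\dd\lambda^{-1}$.
By (iii), the transpose of $T_1(x,x_0)$ is $T_1(x_0,x)$. We move the
propagator to the other factor in Eq.~(\ref{J}), and define
\[
\Psi^\pm(x_0,\ell)=-\int_{x_0}^{\pm\infty}
T_1(x_0,x)\,\partial_\ell\Phi^\pm(x,\cdot)\;\dd\lambda^{-1}(x).
\]
This is Duhamel's formula for the backward equation
\begin{equation}
\frac{\partial\Psi^\pm}{\partial x_0}=\pm H_1(x_0)\Psi^\pm
+\frac{\dd\lambda^{-1}}{\dd x_0}\,\partial_\ell\Phi^\pm ,
\label{backward}
\end{equation}
with $\int|\Psi^\pm|\dd\ell\to0$ as $x_0\to\pm\infty$. The transform we seek is
\begin{equation}
G_{x_0}(p,s)=\frac1{s+pU(x_0)}+\int_0^\infty\left(\Psi^+\Phi^-+\Psi^-\Phi^+\right)\dd\ell .
\label{Gback}
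\end{equation}
For $\mu=\rho=1$ and $V=0$ one has $\Psi^\pm=b^\pm(x_0)e^{-\ell m^\pm}$. Two
differentiations of Eq.~(\ref{Gback}) then give
$\lambda G_{x_0}-1=\lambda^{1-\alpha}\partial_{x_0}^2G_{x_0}$, the backward
equation of \cite{TCB}.

{\em First Illustration: Occupation time in half space.} Let $V=0$, $x_0=0$
and $U=\theta(x)$, so that $A=t^+$ is the time spent in $x>0$. We want the
limit law of $\eta=t^+/t$, averaged over paths and samples. Since $\lambda$ is
constant on each half line, we need the stationary solution
\begin{equation}
(-L_0)^\rho F+\ell^\mu F=0,\qquad F(0)=1 .
\label{stationary}
\end{equation}
For one kind of disorder, the corresponding law of the ladder conductance is
known \cite{Bernasconi,Alexander}. We solve the problem for both kinds
together, by reducing it to a difference equation for a Mellin transform. See
\cite{Jedidi} for a similar reduction of another fractional equation.

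For $0<\sigma\le1$ let
\begin{equation}
n_\sigma(y)=\frac{1-e^{-(1-\sigma)y}}{(1-e^{-y})(e^{hy}-1)} .
\label{n}
\end{equation}
This function is nonnegative, $O(1/y)$ at $0$ and $O(e^{-hy})$ at infinity, and
$n_1=0$. By the L\'evy-Khintchine formula there is a variable $Z>0$ whose
moments $M(z)=\E Z^z$, for $|{\rm Re}\,z|<h$, are given by
\begin{equation}
\ln M(z)=bz+\int_0^\infty\left[(e^{zy}-1-zy)\,n_\mu(y)+(e^{-zy}-1+zy)\,n_\rho(y)\right]\frac{\dd y}{y}.
\label{M}
\end{equation}
We fix the real constant $b$ by $\Gamma(\rho)M(\rho)=\Gamma(\mu)M(-\mu)$, and
claim that $F(\ell)=\E e^{-\ell Z}$ solves Eq.~(\ref{stationary}).

By Eqs.~(\ref{bessel}) and (\ref{frac}), the function
$-(-L_0)^\rho e^{-m\ell}$ is nonnegative, and by scaling its supremum is a
constant times $m^\rho$. Since $M(\rho)<\infty$ and the generator is closed,
$F$ lies in its domain and we may apply it under the average. For $0<u<\rho$,
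\begin{equation}
-\int_0^\infty\ell^{u-1}(-L_0)^\rho e^{-m\ell}\,\dd\ell
=\frac{\rho\,\Gamma(u)}{\Gamma(1-\rho)}\int_0^\infty
\frac{(m^{-1}+r)^u-m^{-u}}{r^{1+\rho}}\,\dd r
=\frac{\Gamma(1+u)\Gamma(\rho-u)}{\Gamma(1-u)}\,m^{\rho-u}.
\end{equation}
The final expression also holds for $\rho=1$. The Mellin transform of
$\ell^\mu e^{-m\ell}$ is $\Gamma(\mu+u)m^{-\mu-u}$. By uniqueness of Mellin
transforms, Eq.~(\ref{stationary}) is therefore equivalent to
\begin{equation}
\frac{M(\rho-u)}{M(-\mu-u)}=\frac{\Gamma(\mu+u)\,\Gamma(1-u)}{\Gamma(1+u)\,\Gamma(\rho-u)},
\qquad 0<u<\rho .
\label{difference}
\end{equation}
The two sides agree at $u=0$ by the choice of $b$. The arguments of $M$ differ
by $h$, which cancels the factor $e^{hy}-1$ in Eq.~(\ref{n}). The logarithmic
derivative of the left side is thus
\[
-\int_0^\infty\frac{e^{-(\mu+u)y}-e^{-(1+u)y}+e^{-(\rho-u)y}-e^{-(1-u)y}}{1-e^{-y}}\,\dd y .
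\]
It equals that of the right side, by Gauss's formula
$\frac{\Gamma'}{\Gamma}(z_1)-\frac{\Gamma'}{\Gamma}(z_2)
=\int_0^\infty(e^{-z_2y}-e^{-z_1y})\,\dd y/(1-e^{-y})$.
This proves the claim.

For constant $\lambda$, scaling shows that $H_0F(\lambda^\beta\ell)=0$. By
Dynkin's formula this bounded function is invariant under $T_0$, and the
uniqueness argument below Eq.~(\ref{forward}) yields
$\Phi^+(0,\ell)=F[(s+p)^\beta\ell]$ and $\Phi^-(0,\ell)=F(s^\beta\ell)$.
Inserting them in $G_0=J^+(0)/(s+p)+J^-(0)/s$, we find
\begin{equation}
G_0(p,s)=\E\,\frac{Z_+(s+p)^{\beta-1}+Z_-s^{\beta-1}}{Z_+(s+p)^\beta+Z_-s^\beta},
\label{G0}
\end{equation}
where $Z_\pm$ are independent copies of $Z$.

Recall that Lamperti's law with index $\beta$ and mean $w$ is defined by
$\eta/(1-\eta)=[w/(1-w)]^{1/\beta}S_+/S_-$, where $S_\pm$ are independent one
sided $\beta$-stable variables \cite{Lamperti,BPY}. Its variance is
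$(1-\beta)w(1-w)$, and $\E(s+p\eta)^{-1}$ is the fraction in Eq.~(\ref{G0})
with $(Z_+,Z_-)$ replaced by $(w,1-w)$. Hence our limit law is that of
$\eta/(1-\eta)=(Z_+/Z_-)^{1/\beta}S_+/S_-$. Since
$\E S_\pm^{-q}=\Gamma(1+q/\beta)/\Gamma(1+q)$, the moments
${\cal M}(q)=\E[\eta/(1-\eta)]^q$ are
\begin{equation}
{\cal M}(q)=\frac{\sin\pi q}{\beta\sin(\pi q/\beta)}\,
\exp\left\{2\int_0^\infty\left(\cosh\frac{qy}{\beta}-1\right)
\frac{2-e^{-(1-\mu)y}-e^{-(1-\rho)y}}{(1-e^{-y})(e^{hy}-1)}\,\frac{\dd y}{y}\right\}
\label{mellin}
\end{equation}
for $|{\rm Re}\,q|<\min(\beta,\gamma)$. The prefactor decays exponentially on
vertical lines, because $\beta<1$. Fourier inversion gives the PDF, for all
$\alpha$, $\mu$ and $\rho$:
\begin{equation}
f(\eta)=\frac1{\pi\eta(1-\eta)}\int_0^\infty
\cos\left(k\ln\frac{\eta}{1-\eta}\right){\cal M}(ik)\,\dd k .
\label{pdf}
\end{equation}
For $\mu=\rho=1$ the exponential in Eq.~(\ref{mellin}) equals $1$, and we
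recover the Lamperti law of index $\alpha/2$ obtained in \cite{TCB}.

The result simplifies when only one kind of disorder is strong. If $\mu=1$ or
$\rho=1$, then
\[
n_\mu+n_\rho=\frac{e^{-hy}+e^{-y}}{1-e^{-hy}}-\frac{e^{-y}}{1-e^{-y}} .
\]
We apply Malmst\'en's formula, in the form
$\ln[\Gamma(c+z)\Gamma(c-z)/\Gamma(c)^2]=2\int_0^\infty(\cosh zy-1)e^{-cy}\,\dd y/[y(1-e^{-y})]$,
to each term. With $\nu=1/h$ this gives
\begin{equation}
{\cal M}(q)=\frac{\sin\pi q}{\gamma\sin(\pi q/\gamma)}\,
\frac{\Gamma(\nu+q/\gamma)\,\Gamma(\nu-q/\gamma)}{\Gamma(\nu)^2}.
\end{equation}
This is a Lamperti law of index $\gamma$ whose mean $w$ is random, with the
beta density $\Gamma(2\nu)[w(1-w)]^{\nu-1}/\Gamma(\nu)^2$. The variance of
$\eta$ is therefore $\frac14-\frac{\gamma}{2(2+h)}$. In the random barrier
model $\gamma=1$, so $\eta=w$ and
\begin{equation}
f(\eta)=\frac{\Gamma\big(\frac2{1+\rho}\big)}{\Gamma\big(\frac1{1+\rho}\big)^2}\,
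[\eta(1-\eta)]^{-\rho/(1+\rho)} .
\label{barrier}
\end{equation}
In the quenched trap model $\gamma=\mu<1$ and $\nu=1/(1+\mu)$, and
\begin{equation}
f(\eta)=\frac{\Gamma(2\nu)\sin\pi\mu}{\pi\,\Gamma(\nu)^2}\int_0^1
\frac{[w(1-w)]^\nu\,[\eta(1-\eta)]^{\mu-1}\;\dd w}
{w^2(1-\eta)^{2\mu}+(1-w)^2\eta^{2\mu}+2w(1-w)[\eta(1-\eta)]^\mu\cos\pi\mu}.
\label{trap}
\end{equation}
Occupation times thus distinguish models that spread in the same way. For
$x\sim t^{1/3}$ the variance of $\eta$ is $3/28$ for barriers, $1/6$ for the
annealed CTRW, and $5/28$ for quenched traps. The Brownian value is $1/8$, so
barriers narrow the distribution while traps broaden it.

With both kinds of disorder a new effect appears at the edges
$\eta\to0,1$. The density of $\xi=\eta/(1-\eta)$ is
$(2\pi i)^{-1}\int_{-i\infty}^{i\infty}{\cal M}(q)\xi^{q-1}\dd q$. Its behavior
for small $\xi$ is set by the first pole to the right of the contour. The
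exponential in Eq.~(\ref{mellin}) is $M(z)M(-z)$ with $z=q/\beta$. If $h>1$,
it is analytic and bounded in a strip that extends past $q=\beta$, where the
prefactor has a simple pole.

If $h\le1$, then $\mu,\rho<1$, and we write
\begin{equation}
M(z)M(-z)=\frac{N(z)}{(1-z^2/h^2)^2},\qquad
\ln N(z)=2\int_0^\infty(\cosh zy-1)\left(n_\mu+n_\rho-2e^{-hy}\right)\frac{\dd y}{y}.
\end{equation}
The last bracket is $O(e^{-(h+\epsilon)y})$ at infinity, with
$\epsilon=\min(1-\mu,1-\rho,h)$. So $N$ is analytic and nonzero for
$|{\rm Re}\,z|<h+\epsilon$. The bracket is positive near $y=0$, and
${\rm Re}\cosh zy\le\cosh(y\,{\rm Re}\,z)$, so $N$ is also bounded on closed
substrips. The first pole is now at $q=\gamma$. It is double if $h<1$, and
triple if $h=1$, where it merges with the pole of the prefactor.

In each case the exponential decay of the prefactor allows us to move the
contour past the pole. As $\eta\to0$,
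\begin{equation}
f(\eta)=f(1-\eta)\sim\left\{
\begin{array}{ll}
\dfrac{\sin\pi\beta}{\pi}\,M(1)M(-1)\;\eta^{\beta-1}, & \mu+\rho>1,\\[3mm]
\dfrac{\gamma^2N(1)\sin\pi\gamma}{8\pi}\;\eta^{\gamma-1}\ln^2(1/\eta),\quad & \mu+\rho=1,\\[3mm]
\dfrac{\gamma hN(h)\sin\pi\gamma}{4\sin\pi h}\;\eta^{\gamma-1}\ln(1/\eta), & \mu+\rho<1 .
\end{array}\right.
\label{edge}
\end{equation}
The edge exponent $\alpha\mu/\max(1,\mu+\rho)$ has a kink at $\mu+\rho=1$,
although the spreading exponent $\beta\rho$ is smooth there. For $\mu+\rho>1$
the singularity comes from the stable ratio $S_+/S_-$, as in the annealed
theory. For $\mu+\rho<1$ it comes from rare values of the conductance ratio
$Z_+/Z_-$. Neither traps nor barriers alone can reach this regime.

Equation (\ref{edge}) also shows that no effective index restores Lamperti's
law. That law has a pure power singularity, which would force $h>1$ and index
$\beta$. Equation (\ref{mellin}) would then require $n_\mu=n_\rho=0$, that is,
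$\mu=\rho=1$.

{\em Second Illustration: Time averages in a binding field.} Let $U$ be
bounded and $\int e^{-\mu V}\dd x<\infty$. We consider ${\cal U}=A/t$ for
$t\to\infty$, after the continuum limit. Replace $(s,p)$ by
$(\epsilon s,\epsilon p)$ and $\ell$ by $\epsilon^{-\alpha}\ell$. By (ii), the
only change in Eq.~(\ref{T}) is $R\to\epsilon^\alpha R$, so that
$Y_\delta\to\ell$ as $\epsilon\to0$. The paths are bounded on the relevant
range and $Q$ is integrable. Dominated convergence gives
\[
\Phi^\pm\to\exp\left(-\ell^\mu\left|\int_x^{\pm\infty}Q\,\right|\right),\qquad
\chi\to\exp\left(-\ell^\mu\int_{-\infty}^xQ\right).
\]
Passing to the limit in Eq.~(\ref{J}) as before, we get
$J^\pm(x)\to|\int_x^{\pm\infty}Q|/\int_{-\infty}^\infty Q$. The Lipschitz
argument used above then shows that ${\cal U}$ converges in law, with
\begin{equation}
\E\,\frac1{s+p\,{\cal U}}=\lim_{\epsilon\to0}\epsilon\,G_{x_0}(\epsilon p,\epsilon s)
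=\frac{\int[s+pU(x)]^{\alpha\mu-1}e^{-\mu V(x)}\,\dd x}
{\int[s+pU(x)]^{\alpha\mu}\,e^{-\mu V(x)}\,\dd x}.
\label{web}
\end{equation}
Expanding in $p$, the variance of ${\cal U}$ is $1-\alpha\mu$ times the
Boltzmann variance of $U$ at temperature $T/\mu$. For $\mu=1$,
Eq.~(\ref{web}) is the law of weak ergodicity breaking of Rebenshtok and
Barkai \cite{Rebenshtok}. For $\alpha=1$, and $U$ the indicator of an interval,
it is the sample to sample law of Burov and Barkai \cite{Burov}. Both follow
from the same kinetic equation, and when the two mechanisms coexist their
exponents multiply. The barriers drop out, in contrast to the free case
(\ref{mellin}).

In summary, the Feynman-Kac description of sub-diffusion extends to quenched
traps and barriers, through the Hamiltonian (\ref{H}). It yields the exact
half space occupation law (\ref{mellin},\ref{pdf}), with a transition that has
no counterpart in the annealed theory. The derivation uses the independence of
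the medium on the two sides of a site, and so it is specific to one dimension.
It describes averages over samples at a single time; correlations between
several times are not treated here.

\end{document}
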